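\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\usepackage[scale={0.74,0.76}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\title{A spectral characterization of irreducible central limit theorems}
\author{Claude}
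\date{Autonomous unpublished manuscript}
\keywords{Central limit theorem; Cheeger inequalities; Homogeneous sums; Hypergraphs; Irreducibility}
\subjclass{60F05; 05C50; 05C65}

\begin{document}

\begin{abstract}
A central limit theorem (CLT) for homogeneous sums is \emph{reducible} if it follows from the Lindeberg--Feller theorem once a negligible part of the summation domain is removed. Caravenna, Cottini and Peccati showed that a lower bound on one Laplace eigenvalue of the associated hypergraphs rules this out, and left necessary conditions open. We give a necessary and sufficient condition, for every order and arbitrary coefficients. It involves the lowest eigenvalues of the Laplacian perturbed by a potential of mean zero. The main tool is a Cheeger inequality with size constraints, optimal up to an absolute constant in all of its parameters. A cospectral example shows that no condition on the unperturbed eigenvalues can characterize irreducibility. We also compute the asymptotic variance shares of the blocks that cannot be split, and construct irreducible CLTs of every combinatorial dimension in $(1,d)$, where $d$ is the order.
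\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A \emph{homogeneous sum} is a multilinear homogeneous polynomial in independent random variables. Its asymptotic normality is governed by fourth moment theorems \cite{dJ90,NP05,NPR10}. Caravenna and Cottini \cite{CC22} noticed that second moments often suffice. This happens when the variables can be grouped into boxes, each carrying a vanishing share of the variance, so that the monomials straddling several boxes are negligible. The Lindeberg--Feller theorem then applies, and the CLT is called \emph{reducible}.

Caravenna, Cottini and Peccati \cite{CCP} asked when such a grouping is impossible. They associate a weighted hypergraph with the sum, with normalized Laplacian $\cL_n$ and eigenvalues $\mu^{(n)}_1\le\mu^{(n)}_2\le\cdots$. Their main result \cite[Theorems 2.6 and 5.7]{CCP} is the implication
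\begin{equation}\label{e:ccp}
\liminf_n\mu_k^{(n)}>0\ \text{ for some }k\quad\Longrightarrow\quad\text{irreducibility}.
\end{equation}
They show that the converse fails. In \cite[Section 2.5]{CCP} they conjecture that necessary spectral conditions could come from a ``hard'' Cheeger inequality controlling the sizes of the blocks. We prove such an inequality, and deduce the following (Theorem~\ref{t:main}).

\begin{quote}\it
A sequence of homogeneous sums is irreducible if and only if there exist $k\ge2$, $c>0$ and, for infinitely many $n$, a potential $U_n$ of mean zero such that the $k$ lowest eigenvalues of $\cL_n+U_n$ have average at least $c$.
\end{quote}

Taking $U_n=0$ gives \eqref{e:ccp}. For vertex-transitive hypergraphs this choice is optimal. In general the potential is indispensable: two sequences of regular graphs may have identical spectra, and generate quadratic forms with identical laws, although only one of them is reducible.

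\begin{remark}[Earlier work on graph partitioning]
For graphs, the quantity appearing in our criterion is a degree-weighted form of the lower bound of Donath and Hoffman \cite{DH73} for balanced partitions. The easy half of our Cheeger inequality is essentially theirs, and its semidefinite formulation is classical \cite{Ali95}. We have not found the converse half in the literature.

Higher-order Cheeger inequalities \cite{LGT14}, including the buffered version \cite{MMSV} and the recent sharp version \cite{Li26}, produce $k$ poorly connected sets from the eigenvalues of the Laplacian. These sets may be tiny, and by Theorem~\ref{t:cospectral} no result of that form can decide reducibility. Closer to our inequality are the $\sqrt{\mathrm{OPT}\log k}$ bound of \cite{RST10} for a \emph{single} small set, and the $\sqrt{\log|V|\log k}$ approximation of \cite{KNS09} for balanced partitions, whose dependence on the number of vertices $|V|$ prevents its use here. See also \cite{HG23} for two-way cuts with a size constraint, and \cite{KLT22} for eigenvalues optimized over edge weights. Borrowed techniques are credited where they are used.
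\end{remark}

\subsection{Organization of the paper}
Section~\ref{s:main} contains the setting and the statements, and Section~\ref{s:ex} contains examples. The spectral results are proved in Section~\ref{s:spec}, those on expanding subdomains in Section~\ref{s:sub}, and the one on combinatorial dimensions in Section~\ref{s:dim}. Appendix~\ref{s:opt} shows that the Cheeger inequality is optimal. Table A compares our results with those of \cite{CCP}.

\begin{center}\small
\begin{tabular}{lll}
\toprule
\textbf{Topic}&\textbf{In \cite{CCP}}&\textbf{Here}\\
\midrule
Irreducibility&sufficient condition&characterization (Theorem~\ref{t:main})\\
Size-constrained Cheeger bound&proposed&optimal bound (Theorem~\ref{t:cheeger})\\
Full irreducibility&sufficient condition&characterization (Theorem~\ref{t:minmax})\\
Combinatorial dimension, $d\ge3$&$\alpha=d/b$&all $\alpha\in(1,d)$ (Theorem~\ref{t:dim})\\
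Grid construction&$\beta>1/2$&all $\beta$ (Proposition~\ref{p:grid})\\
\bottomrule
\end{tabular}

\smallskip
\textbf{Table A}: Summary of the results.
\end{center}

\section{General setting and main results}\label{s:main}

\subsection{Preliminaries}
Fix $d\ge2$. For each $n$, let $V_n$ be a finite set and let $q_n:V_n^d\to\R$ be a nonzero symmetric function vanishing on diagonals, with support $E_n$. Given i.i.d.\ standard Gaussian variables $X_v$, put
\[
Z_n=\sum_{(v_1,\dots,v_d)\in E_n}q_n(v_1,\dots,v_d)\,X_{v_1}\cdots X_{v_d}.
\]
We say that $\{Z_n\}$ satisfies a CLT if $Z_n/\sqrt{\operatorname{Var}Z_n}$ converges in law to $\mathcal N(0,1)$.

The associated hypergraph $G_n=(V_n,\cE_n,w_n)$ has an edge $e=\{v_1,\dots,v_d\}$ for each $(v_1,\dots,v_d)\in E_n$, with weight $w_n(e)$ proportional to $q_n(v_1,\dots,v_d)^2$. \emph{We normalize the total weight to $1$ and discard isolated vertices.}

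Let $G=(V,\cE,w)$ be such a hypergraph. For $B\subseteq V$, write
\[
\cE[B]=\{e\in\cE:e\subseteq B\},\qquad w[B]=w(\cE[B]).
\]
Thus $w[B]$ is the share of the variance carried by $B$. As in \cite{Ban21,CCP}, set
\[
A(x,y)=\frac1{d-1}\sum_{e\supseteq\{x,y\}}w(e)\quad(x\ne y),\qquad A(x,x)=0,\qquad \deg(x)=\sum_{e\ni x}w(e),
\]
and $\cL=I-D^{-1/2}AD^{-1/2}$, where $D$ is the diagonal matrix of degrees. The eigenvalues of $\cL$ are $0=\mu_1\le\mu_2\le\cdots$, with the convention $\mu_k=+\infty$ for $k>|V|$.

Pick an edge according to $w$, and then a uniform ordered pair $(\xi,\xi')$ of distinct vertices in it. Both $\xi$ and $\xi'$ have law $\nu:=\deg/d$. For scalar or vector-valued $f$, define
\[
\cD(f)=\tfrac12\,\E|f(\xi)-f(\xi')|^2.
\]
For scalar $f$ this equals $\langle\sqrt\nu f,\cL\sqrt\nu f\rangle$.

A partition $\Pi$ of $V$ \emph{cuts} the edges that are contained in none of its blocks. Their total weight is $\cut(\Pi)=1-\sum_{B\in\Pi}w[B]$. Directly from the definitions,
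\begin{equation}\label{e:basic}
w[B]\le\nu(B),\qquad \sum_{B\in\Pi}\big(\nu(B)-w[B]\big)=\cut(\Pi),\qquad \sum_{B\in\Pi}\cD(\one_B)\le\cut(\Pi).
\end{equation}
Indeed, the last sum is the probability that $\xi$ and $\xi'$ lie in different blocks.

\subsection{Irreducibility}
Call a sequence of partitions $\Pi_n$ of $V_n$ \emph{lossless} if $\cut(\Pi_n)\to0$.

\begin{definition}
The sequence $\{Z_n\}$ is \emph{reducible} if some lossless sequence satisfies $\max_{B\in\Pi_n}w_n[B]\to0$. Otherwise it is \emph{irreducible}.
\end{definition}

This is \cite[Definition 2.1]{CCP}: disjoint boxes can be completed to a partition by singletons, and the number of boxes diverges automatically. Reducible sequences satisfy a CLT \cite[Section 3.2]{CCP}. For $\delta>0$, let
\[
\kappa(\delta)=\min\big\{\cut(\Pi):\ \nu(B)\le\delta\text{ for all }B\in\Pi\big\},\qquad\min\emptyset=+\infty.
\]
By \eqref{e:basic} and a diagonal argument,
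\begin{equation}\label{e:redkappa}
\{Z_n\}\text{ is reducible}\quad\Longleftrightarrow\quad\kappa_n(\delta)\to0\ \text{ for every }\delta>0.
\end{equation}

\subsection{Main results: spectral conditions}
We identify a \emph{potential} $U:V\to\R$ with a diagonal matrix, and write $\lambda_1(M)\le\lambda_2(M)\le\cdots$ for the eigenvalues of a symmetric matrix $M$. For $k\ge2$, define
\begin{equation}\label{e:Lambda}
\Lambda_k=\sup\Big\{\frac1k\sum_{j=1}^k\lambda_j(\cL+U)\ :\ \sum_{x\in V}\nu(x)U(x)=0\Big\}\in[0,+\infty],
\end{equation}
with $\Lambda_k=+\infty$ if $k>|V|$. This is a concave maximization problem, and in fact a semidefinite program (Lemma~\ref{l:dual}).

A \emph{subdomain} is a nonempty set $\cF\subseteq\cE$. We regard it as a hypergraph on the vertices that it covers, with renormalized weights, and denote its eigenvalues by $\mu_j(\cF)$.

\begin{theorem}[Characterization of irreducibility]\label{t:main}
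For every $d\ge2$ and arbitrary coefficients $q_n$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\{Z_n\}$ is irreducible.
\item[(ii)] $\limsup_n\Lambda_k^{(n)}>0$ for some $k\ge2$.
\item[(iii)] There is $c>0$ such that, for infinitely many $n$, some $S_n\subseteq V_n$ satisfies $w_n[S_n]\ge c$ and $\mu_2(\cE_n[S_n])\ge c$.
\end{enumerate}
\end{theorem}

Since $\Lambda_k\ge\mu_k/k$, this contains \eqref{e:ccp}. The equivalence of (i) and (ii) comes from the following estimate, which does not involve $|V|$.

\begin{theorem}[Cheeger inequality with size constraints]\label{t:cheeger}
For every weighted $d$-uniform hypergraph, every $k\ge2$ and every $\eps\in(0,1]$,
\begin{equation}\label{e:cheeger}
\Lambda_k\le\kappa\Big(\frac1k\Big)\qquad\text{and}\qquad
\kappa\Big(\frac{1+\eps}k\Big)\le7\sqrt{(d-1)\Big(\log k+\frac4\eps\Big)\Lambda_k}\,.
\end{equation}
The second bound is optimal. There is an absolute $c_0>0$ such that, for all $d\ge2$, $k\ge4$ and $\eps\in(0,1]$, the reverse inequality with $c_0$ in place of $7$ holds for some hypergraphs with arbitrarily small $\Lambda_k>0$.
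\end{theorem}

\begin{remark}[$U$-statistics]
Only the weights enter these statements. They therefore also cover degenerate $U$-statistics $\sum_eW_e$ of order $d$, with $w(e)$ proportional to $\operatorname{Var}W_e$ and the same definition of reducibility.
\end{remark}

\subsection{Main results: expanding subdomains and sparsity}
We next measure how far a sequence is from being reducible. Let $M_k(\Pi)$ be the sum of the $k$ largest numbers $w[B]$, $B\in\Pi$ (of all of them, if there are fewer than $k$). With $\max\emptyset=0$, put
\[
a_k(G;c)=\max\{w(\cF):\mu_{k+1}(\cF)\ge c\},\qquad a_k=\sup_{c>0}\,\limsup_n a_k(G_n;c),\qquad a_\infty=\sup_ka_k.
\]
Say that $\{Z_n\}$ has a \emph{reducible part of size} $\rho\in(0,1]$ if there are a lossless sequence $\Pi_n$ and subfamilies $\Pi_n'\subseteq\Pi_n$ such that
\[
\sum_{B\in\Pi'_n}w_n[B]\to\rho,\qquad \max_{B\in\Pi_n'}w_n[B]\to0.
\]
If it has no reducible part, $\{Z_n\}$ is \emph{fully irreducible}. For graphs this is the notion of \cite[Section 4.3]{CCP}, whose set $V'_n$ is the union of the blocks in $\Pi'_n$.

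\begin{theorem}[A min--max formula]\label{t:minmax}
For every $k\ge1$,
\[
\min_{\{\Pi_n\}\text{ lossless}}\ \limsup_nM_k(\Pi_n)=a_k,
\]
and a single lossless sequence attains the minimum for all $k$. Moreover, $\{Z_n\}$ is fully irreducible if and only if $a_\infty=1$. If $a_\infty<1$, the largest size of a reducible part is $1-a_\infty$.
\end{theorem}

Recall that $\{E_n\}$ has \emph{combinatorial dimension} $\alpha$ if there are constants $C,c>0$ such that, for large $n$, one has $|E_n|\ge c|V_n|^\alpha$ and $|E_n\cap(A_1\times\dots\times A_d)|\le C\max_i|A_i|^\alpha$ for all $A_i\subseteq V_n$. The next result answers Question (Q2) of \cite{CCP}.

\begin{theorem}\label{t:dim}
For every $d\ge2$ and $\alpha\in(1,d)$, there is a sequence $\{E_n\}$ of combinatorial dimension $\alpha$ such that the sums with $q_n=\one_{E_n}$ satisfy an irreducible CLT.
\end{theorem}

\subsection{On conditions involving only the Laplace eigenvalues}
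Under a symmetry assumption, the hypothesis of \eqref{e:ccp} is necessary along a subsequence.

\begin{proposition}\label{p:trans}
If the weight-preserving automorphisms of $G$ act transitively on $V$, then $\Lambda_k=(\mu_1+\dots+\mu_k)/k$. Hence a sequence of such hypergraphs is irreducible if and only if $\limsup_n\mu_k^{(n)}>0$ for some $k$.
\end{proposition}

In general, even the whole spectrum is not enough.

\begin{theorem}\label{t:cospectral}
There are regular simple graphs $G_n$ and $G'_n$, with the same degree and the same spectrum, such that $\{G'_n\}$ is reducible while $\{G_n\}$ is fully irreducible. Their quadratic forms with $0$--$1$ coefficients have the same law for each $n$, and satisfy a CLT.
\end{theorem}

\section{Examples and applications}\label{s:ex}

\subsection{Explicit potentials}
Let $\cF$ be a subdomain with $w(\cF)=a$ and $\mu_2(\cF)\ge c$. Denote its vertex measure and Dirichlet form by $\nu_\cF$ and $\cD_\cF$, so that
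\begin{equation}\label{e:dom}
a\,\nu_\cF\le\nu,\qquad a\,\cD_\cF\le\cD.
\end{equation}
The potential $U=ca(1-\nu_\cF/\nu)$ has mean zero. The Poincar\'e inequality for $\cF$ gives
\[
\cD(f)+\int Uf^2\,d\nu\ \ge\ ca\int f^2\,d\nu-ca\Big(\int f\,d\nu_\cF\Big)^2.
\]
The last term has rank one and is at most $c\int f^2d\nu$. So $\lambda_1(\cL+U)\ge ca-c$ and $\lambda_2(\cL+U)\ge ca$, whence
\[
\Lambda_k\ge c\,(a-1/k).
\]

Consider for instance the disjoint union of the rook's graph $K_m\,\square\,K_m$ and $2(n-m)$ copies of $K_m$. It is used in \cite[Section 3.4]{CCP} to show that the converse of \eqref{e:ccp} fails, since $\mu_k=0$ for $k\le2(n-m)+1$. The rook component has weight $m/n$ and spectral gap at least $1/2$. Thus $\Lambda_k\ge\frac12(m/n-1/k)$, and condition (ii) detects irreducibility when $m/n\to\beta>0$.

\subsection{Cospectral graphs}
The construction below uses abelian coverings, in the spirit of Sunada's method \cite{Sun85}.

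\begin{proof}[Proof of Theorem~\ref{t:cospectral}]
Let $p$ be the $n$th prime, $q=p^2$, and $\Tr:\F_q\to\F_p$ the trace. Given a finite abelian group $H$ and a map $h:\F_q^2\to H$, let $\Gamma(H,h)$ be the $q$-regular bipartite graph on $\{0,1\}\times\F_q\times H$ in which
\[
(0,a,x)\sim(1,b,y)\quad\Longleftrightarrow\quad y-x=h(a,b).
\]
Its adjacency eigenvalues are plus and minus the singular values of its biadjacency matrix. The Fourier transform on $H$ splits that matrix into the $q\times q$ blocks $(\chi(h(a,b)))_{a,b}$, one for each character $\chi$ of $H$.

Take $\Gamma_1=\Gamma(\F_q,ab)$ and $\Gamma_2=\Gamma(\F_p,\Tr(ab))$. In both cases the trivial character gives the all-ones block $J$. Every other character gives $\sqrt q$ times a unitary matrix, by orthogonality of the additive characters of $\F_q$.

Let $G_n$ be the disjoint union of $\Gamma_1$ and $p$ copies of $K_{q,q}$. Let $G'_n$ be the disjoint union of $p+1$ copies of $\Gamma_2$. Each has $p+1$ blocks equal to $J$, and $q-1=(p+1)(p-1)$ blocks of the other kind. The two graphs are therefore cospectral. Their adjacency matrices are orthogonally similar, so the Gaussian quadratic forms have the same law.

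The partition of $G'_n$ into its $p+1$ copies shows that $\{G'_n\}$ is reducible, which also gives the CLT. In $G_n$, the subdomain $\Gamma_1$ has weight $p/(p+1)$ and $\mu_2=1-1/p$. Thus $a_1=1$, and Theorem~\ref{t:minmax} gives full irreducibility.
\end{proof}

\subsection{The grid construction}
Fix $\beta\in(0,1]$ and put $s=\lfloor\beta n\rfloor$. Following \cite[Section 2.4.2]{CCP}, choose $s$ points in each row and $s$ points in each column of $[n]^2$, and put a clique on each of these $2n$ sets. The maximal degree is $o(|E_n|^{1/2})$, so the resulting quadratic forms satisfy a CLT \cite[Remark 3.2]{CCP}. Let $T_n$ be the set of points chosen both in their row and in their column.

\begin{proposition}\label{p:grid}
This sequence is reducible if and only if $|T_n|=o(n^2)$.
\end{proposition}

\begin{proof}
There are $ns(s-1)$ edges. The sets $L\setminus T_n$, where $L$ runs over the cliques, are disjoint. Each has weight at most $1/(2n)$, and together they miss at most $2s|T_n|$ edges. This proves sufficiency.

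Conversely, let $\Pi_n$ witness reducibility. Degrees are at least $s-1$, so \eqref{e:basic} gives $\max_B|B|=o(n^2)$. For each clique $L$, choose a block $B_L$ maximizing $|L\cap B_L|$, and set $r_L=|L\setminus B_L|$. At least $sr_L/2$ edges of $L$ are cut, so $r:=\sum_Lr_L=o(n^2)$.

For all but $r$ points of $T_n$, the row and the column through the point choose the same block. A block chosen by $j$ columns has at least $js-r$ elements, so $j=o(n)$ uniformly over blocks. Hence $|T_n|\le r+n\cdot o(n)=o(n^2)$.
\end{proof}

Since $|T_n|\ge2ns-n^2$, we recover irreducibility for $\beta>1/2$ \cite[Theorem 2.13]{CCP}. That threshold is sharp. For $\beta\le1/2$, choose $(a,b)$ in its row when $a+b\bmod n\in[0,s)$, and in its column when $a+b\bmod n\in[s,2s)$. Then $T_n=\emptyset$.

\section{Irreducibility and spectra: background and proofs}\label{s:spec}

\subsection{Preliminaries: duality}
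Call a map $F:V\to\R^m$, with $m$ arbitrary, \emph{$k$-admissible} if
\begin{equation}\label{e:adm}
|F(x)|=1\quad(x\in V),\qquad \sum_{y\in V}\nu(y)\langle F(y),u\rangle^2\le\frac{|u|^2}k\quad(u\in\R^m).
\end{equation}
Taking $u=F(x)$ shows that such a map can exist only if $\max_x\nu(x)\le1/k$.

\begin{lemma}\label{l:dual}
One has $\Lambda_k=\min\{\cD(F):F\text{ is $k$-admissible}\}$, with $\min\emptyset=+\infty$.
\end{lemma}

\begin{proof}
If $k>|V|$, both sides are infinite. Otherwise, let $\mathcal K$ be the compact convex set of symmetric matrices $X$ with $0\preceq X\preceq I$ and $\tr X=k$. Ky Fan's principle states that $\sum_{j\le k}\lambda_j(M)=\min_{X\in\mathcal K}\tr(MX)$. By the minimax theorem for bilinear functions, with one of the two convex sets compact,
\[
k\Lambda_k=\min_{X\in\mathcal K}\ \sup_U\Big(\tr(\cL X)+\sum_xU(x)X(x,x)\Big),
\]
where $U$ runs over the potentials of mean zero. The supremum is infinite unless the diagonal of $X$ is proportional to $\nu$. Therefore
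\begin{equation}\label{e:sdp}
k\Lambda_k=\min\{\tr(\cL X):X\in\mathcal K,\ X(x,x)=k\nu(x)\text{ for all }x\}.
\end{equation}
Any $X\succeq0$ can be written as $X(x,y)=k\sqrt{\nu(x)\nu(y)}\,\langle F(x),F(y)\rangle$. The constraint on the diagonal means $|F(x)|=1$. The constraint $X\preceq I$ is the second condition in \eqref{e:adm}, because $YY^T$ and $Y^TY$ have the same norm for any matrix $Y$. Finally, $\tr(\cL X)=k\cD(F)$.
\end{proof}

\subsection{A random partition}
We use correlated sampling \cite{KT02} from shifted Gaussian measures. Rounding of this type appears in \cite{BHHRRS}. Write $\Pi(x)$ for the block containing $x$.

\begin{lemma}\label{l:random}
Given $F:V\to\R^m$ and $t>0$, there is a random partition $\Pi$ of $V$ such that
\begin{align}
\P\big(y\in\Pi(x)\big)&\le e^{-t|F(x)-F(y)|^2/8}\qquad(x,y\in V),\label{e:far}\\
\E\cut(\Pi)&\le\sqrt{2t(d-1)\cD(F)}.\label{e:near}
\end{align}
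\end{lemma}

\begin{proof}
Let $g_x$ be the square root of the density of $\mathcal N(F(x),t^{-1}I_m)$. Then
\begin{equation}\label{e:hell}
\int g_xg_y=e^{-t|F(x)-F(y)|^2/8},\qquad \|g_x-g_y\|_2^2\le\frac t4|F(x)-F(y)|^2.
\end{equation}
The region $R_x=\{(z,h):0<h<g_x(z)^2\}\subset\R^{m+1}$ has volume $1$. Draw i.i.d.\ uniform points in $\bigcup_xR_x$, and label $x$ by the index of the first point that falls in $R_x$. Let $\Pi$ be the partition according to labels.

A set $T\subseteq V$ lies in one block exactly when the first point in $\bigcup_{x\in T}R_x$ belongs to $\bigcap_{x\in T}R_x$. Writing $g_-=\min_{x\in T}g_x$ and $g_+=\max_{x\in T}g_x$, this event has probability $\int g_-^2/\int g_+^2$. Note that $\|g_+\|_2\ge1$. For $T=\{x,y\}$ we have $g_-^2\le g_xg_y$, which gives \eqref{e:far}.

For an edge $T=e$, the Cauchy--Schwarz inequality yields
\[
\P(e\text{ is cut})=\frac{\int(g_+^2-g_-^2)}{\int g_+^2}\le\frac{2\int g_+(g_+-g_-)}{\int g_+^2}\le2\|g_+-g_-\|_2.
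\]
Let $\bar g$ be the average of the $g_x$ over $x\in e$. Pointwise,
\[
\sum_{\{x,y\}\subseteq e}(g_x-g_y)^2=d\sum_{x\in e}(g_x-\bar g)^2\ge\frac d2(g_+-g_-)^2.
\]
Together with \eqref{e:hell}, this gives
\[
\P(e\text{ is cut})^2\le\frac{2t}d\sum_{\{x,y\}\subseteq e}|F(x)-F(y)|^2.
\]
The $w$-average of the last sum is $d(d-1)\cD(F)$, so \eqref{e:near} follows from Jensen's inequality.
\end{proof}

The next estimate is what makes $\log k$ and $1/\eps$ enter \eqref{e:cheeger} as a sum rather than as a product.

\begin{lemma}\label{l:size}
Let $F$ be $k$-admissible, $\eps\in(0,1]$ and $t=8(\log k+4/\eps)$. Then the partition of Lemma~\ref{l:random} satisfies
\[
\P\Big(\nu(\Pi(x))>\frac{1+\eps}k\Big)\le\frac25\qquad(x\in V).
\]
\end{lemma}

\begin{proof}
Fix $x$. Put $s_y=\langle F(x),F(y)\rangle$ and $r_y=|F(x)-F(y)|^2=2(1-s_y)$. Then $1\le s_y^2+r_y$, and $\sum_y\nu(y)s_y^2\le1/k$ by \eqref{e:adm}. Hence
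\[
\nu(\Pi(x))\le\frac1k+W,\qquad W:=\sum_{y\in\Pi(x)}\nu(y)r_y.
\]
By \eqref{e:far}, $\E W\le\sum_y\nu(y)\,r_ye^{-tr_y/8}$. We split this sum in two.

If $r_y\le1$, then $s_y\ge1/2$, so these vertices have total mass at most $4/k$. For them we use $re^{-tr/8}\le8/(et)$. If $r_y>1$, then $r_ye^{-tr_y/8}\le e^{-t/8}$, since $t\ge8$. Markov's inequality now gives
\[
\P\Big(W>\frac\eps k\Big)\le\frac k\eps\Big(\frac{32}{etk}+e^{-t/8}\Big)\le\frac1e+\frac{e^{-4/\eps}}{\eps}\le\frac1e+\frac1{e^4}<\frac25.\qedhere
\]
\end{proof}

\subsection{Cheeger's inequality and irreducibility}

\begin{proof}[Proof of the inequalities \eqref{e:cheeger}]
Suppose that all blocks of $\Pi$ have mass at most $1/k$. Then $F=(\one_B)_{B\in\Pi}$ is $k$-admissible, and $\cD(F)\le\cut(\Pi)$ by \eqref{e:basic}. Lemma~\ref{l:dual} gives the first inequality.

For the second, we may assume that $\Lambda_k<\infty$. Take a $k$-admissible $F$ with $\cD(F)=\Lambda_k$, and let $\Pi_1,\Pi_2,\dots$ be independent copies of the partition in Lemma~\ref{l:size}. Call a set \emph{heavy} if its mass exceeds $(1+\eps)/k$. Start from the partition $\{V\}$. At step $j$, split every heavy block by intersecting it with the blocks of $\Pi_j$, and leave the other blocks unchanged.

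If the block of $x$ is heavy after $j$ steps, then $\Pi_1(x),\dots,\Pi_j(x)$ are all heavy. This has probability at most $(2/5)^j$. So the procedure almost surely ends with a partition $\Pi_\infty$ that has no heavy block.

Fix an edge $e$ and a vertex $x\in e$. For $e$ to be cut for the first time at step $j$, the block of $x$ must be heavy after $j-1$ steps, and $\Pi_j$ must cut $e$. These two events are independent. Summing over $j$ and $e$, and using \eqref{e:near},
\[
\E\cut(\Pi_\infty)\le\sum_{j\ge1}\Big(\frac25\Big)^{j-1}\E\cut(\Pi_1)\le\frac53\sqrt{16(d-1)\Big(\log k+\frac4\eps\Big)\Lambda_k}.
\]
Since $20/3<7$, some realization has the required cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, (i)$\Leftrightarrow$(ii)]
By \eqref{e:cheeger} with $\eps=1$, one has $\Lambda_k^{(n)}\to0$ for every $k$ if and only if $\kappa_n(\delta)\to0$ for every $\delta>0$. Now apply \eqref{e:redkappa}.
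\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trans}]
We may assume $k\le|V|$. The measure $\nu$ is uniform. Each spectral projection $P_\mu$ of $\cL$ commutes with the automorphisms, and so has constant diagonal. Let $t_\mu\in[0,1]$ be the fraction of the multiplicity of $\mu$ that occurs among $\mu_1,\dots,\mu_k$. Then $X=\sum_\mu t_\mu P_\mu$ is feasible in \eqref{e:sdp}, and $\tr(\cL X)=\mu_1+\dots+\mu_k$. The choice $U=0$ in \eqref{e:Lambda} gives the opposite bound. The last assertion follows from Theorem~\ref{t:main}, since $\mu_k/k\le\Lambda_k\le\mu_k$.
\end{proof}

\section{Irreducibility and expanding subdomains}\label{s:sub}

\subsection{Two connectivity estimates}
The first lemma applies the argument of \cite{DH73} to a subdomain.

\begin{lemma}\label{l:lower}
For every partition $\Pi$, every $k\ge1$ and every $c>0$,
\[
a_k(G;c)\le M_k(\Pi)+(1+1/c)\cut(\Pi).
\]
\end{lemma}

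\begin{proof}
Let $\mu_{k+1}(\cF)\ge c$ and $a=w(\cF)$. In $L^2(\nu_\cF)$, let $P$ be the orthogonal projection onto the span of the first $k$ eigenfunctions of $\cD_\cF$, with $P=I$ if the dimension is at most $k$. Then $\|(I-P)f\|^2\le\cD_\cF(f)/c$ for all $f$.

For blocks with $\nu_\cF(B)>0$, put $t_B=\|P\one_B\|^2/\nu_\cF(B)\in[0,1]$. The indicators $\one_B$ are orthogonal, so $\sum_Bt_B\le\tr P\le k$. Hence $\sum_Bt_B\,\nu_\cF(B)\le\sum_{B\in\Pi'}\nu_\cF(B)$, where $\Pi'$ consists of the (at most) $k$ blocks of largest $\nu_\cF$-mass. It follows that
\[
1=\sum_{B\in\Pi}\|\one_B\|^2\le\sum_{B\in\Pi'}\nu_\cF(B)+\frac1c\sum_{B\in\Pi}\cD_\cF(\one_B).
\]
Multiply by $a$, and use \eqref{e:dom} and \eqref{e:basic}.
\end{proof}

The second lemma is the familiar decomposition by repeated sparse cuts \cite{KVV04}, written for hypergraphs. The link between the absence of small separators and large expanding subgraphs is well known for graphs; see \cite{Kri19}.

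\begin{lemma}\label{l:upper}
For every $c\in(0,1)$ there is a partition $\Pi^c$ with
\[
\cut(\Pi^c)\le\eta(c):=d\sqrt{2c}\,\big(1+\log_2(1/c)\big),
\]
each block of which satisfies $w[B]<c$ or $\mu_2(\cE[B])\ge c$.
\end{lemma}

\begin{proof}
Start from $\{V\}$, and suppose that a block $B$ has $w[B]\ge c$ and $\mu_2(\cE[B])<c$. Let $A_B$ and $\vol_B$ be the adjacency matrix and the volume (sum of degrees) of $\cE[B]$, computed with the weights $w$. Cheeger's inequality for the weighted graph $A_B$ \cite[Chapter 2]{Chu97} provides $S\subset B$ with
\[
0<\vol_B(S)\le\vol_B(B\setminus S),\qquad \sum_{x\in S,\,y\in B\setminus S}A_B(x,y)\le\sqrt{2c}\,\vol_B(S).
\]
An edge $e\subseteq B$ meeting both sides contributes $w(e)\,|e\cap S|\,|e\setminus S|/(d-1)\ge w(e)$ to the last sum. Moreover $\vol_B\le d\,\nu$. So replacing $B$ by $S$ and $B\setminus S$ increases the cut by at most
\[
d\sqrt{2c}\,\min\{\nu(S),\nu(B\setminus S)\}.
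\]
Charge $d\sqrt{2c}\,\nu(x)$ to each vertex $x$ on the side of smaller mass, and repeat as long as possible.

Whenever $x$ is charged, the mass of its block is at least halved. Only blocks with $\nu(B)\ge w[B]\ge c$ are split. Thus each vertex is charged at most $1+\log_2(1/c)$ times.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{t:main}, (i)$\Leftrightarrow$(iii)]
If (iii) holds, Lemma~\ref{l:lower} gives $\limsup_nM_1(\Pi_n)\ge c$ for every lossless sequence, and (i) follows. If (iii) fails, then for each $c\in(0,1)$ and all large $n$, every block of $\Pi_n^c$ has weight less than $c$. Since $\eta(c)\to0$ as $c\to0$, letting $c=c_n\to0$ slowly shows that $\{Z_n\}$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:minmax}]
By Lemma~\ref{l:lower}, every lossless sequence has $\limsup_nM_k(\Pi_n)\ge a_k$.

For the converse, consider the $k$ blocks of $\Pi^c$ of largest weight, and keep those with $w[B]\ge c$. The corresponding subdomains $\cE[B]$ are vertex-disjoint, and each has $\mu_2\ge c$. Their union, if nonempty, therefore has $\mu_{k+1}\ge c$. Hence
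\[
M_k(\Pi^c)\le a_k(G;c)+kc.
\]
Choose $n_2<n_3<\cdots$ such that $a_k(G_n;1/j)\le a_k+1/j$ for all $k\le j$ and $n\ge n_j$. Put $\Pi^*_n=\Pi_n^{1/j}$ for $n_j\le n<n_{j+1}$. This sequence is lossless, and $\limsup_nM_k(\Pi_n^*)\le a_k$ for every $k$.

If $\Pi_n$ exhibits a reducible part of size $\rho$, then $M_k(\Pi_n)\le1-\rho+o(1)$ for each $k$. So $\rho\le1-a_\infty$. Finally, suppose $a_\infty<1$, and choose $k_n\to\infty$ so slowly that $M_{k_n}(\Pi^*_n)\le a_\infty+o(1)$. The blocks outside the $k_n$ largest have weight at most $1/k_n$ each, and total weight at least $1-a_\infty-o(1)$. A subfamily of them is a reducible part of size $1-a_\infty$.
\end{proof}

\section{Irreducibility via combinatorial dimensions}\label{s:dim}

We use a symmetric version of the random construction of \cite{BPS95}, a route suggested in \cite{CCP}. We also need the contraction criterion of \cite{NP05} (see \cite[Proposition 1.6]{NPR10}). For $q_n=\one_{E_n}$, let $Q_r$ be $q_n$ viewed as a matrix indexed by $V_n^r\times V_n^{d-r}$. The criterion says that the CLT holds if and only if $\|Q_r^TQ_r\|_{\rm HS}=o(|E_n|)$ for $r=1,\dots,d-1$.

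\begin{proof}[Proof of Theorem~\ref{t:dim}]
Let $V_n=[n]$, and include each $d$-subset in $\cE_n$ independently with probability $p=n^{\alpha-d}$. A binomial variable with mean at most $m$ is at least $t$ with probability at most $(em/t)^t$. We claim that the following three properties hold together with positive probability, for large $n$.

\emph{(a) $|\cE_n|\ge\frac12\binom ndp$.} By Chebyshev's inequality, this has probability tending to $1$.

\emph{(b) $|\cE_n[B]|\le K|B|^\alpha$ for all $B$, where $K=\max\{e^3,1/(d-\alpha)\}$.} For $|B|=s$, the mean of $|\cE_n[B]|$ is at most $s^\alpha(s/n)^{d-\alpha}$. So the probability of failure is at most
\[
\sum_{s=1}^n\Big(\frac{en}s\Big)^s\Big(e^{-2}\Big(\frac sn\Big)^{d-\alpha}\Big)^{Ks^\alpha}\le\sum_{s\ge1}e^{(1-2K)s}<\frac12.
\]

\emph{(c) For $1\le r<d$, every $r$-set lies in at most $\Delta_r:=e^2(n^{\alpha-r}+d\log n)$ edges.} The mean is at most $n^{\alpha-r}$, so a given set fails with probability at most $e^{-\Delta_r}\le n^{-7d}$. A union bound applies.

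Fix a realization satisfying (a)--(c), and let $E_n$ consist of all orderings of its edges. Property (a), together with (b) applied to $B=A_1\cup\dots\cup A_d$, shows that $\{E_n\}$ has combinatorial dimension $\alpha$.

The squared operator norm of a nonnegative matrix is at most the product of its largest row sum and its largest column sum. By (c), and since $\alpha<d$,
\[
\|Q_r\|_{\rm op}^2\le d!\,\Delta_r\Delta_{d-r}=O\big(n^{2\alpha-d}+n^{\alpha-1}\log n+\log^2n\big)=o(n^\alpha).
\]
Hence $\|Q_r^TQ_r\|^2_{\rm HS}\le\|Q_r\|_{\rm op}^2|E_n|=o(|E_n|^2)$, and the CLT holds. Irreducibility follows from \cite[Theorem 2.11(a)]{CCP}, which states that every sequence of combinatorial dimension greater than $1$ is irreducible.
\end{proof}

\appendix
\section{Optimality of the Cheeger inequality}\label{s:opt}

Fix $k\ge4$ and $\eps\in(0,1]$. We construct two families of graphs, with $\Lambda_k\to0$, for which $\kappa((1+\eps)/k)$ is positive and at least an absolute constant times $\sqrt{\Lambda_k/\eps}$ and $\sqrt{\Lambda_k\log k}$, respectively. One of the two then proves optimality for $d=2$, and the last step lifts it to any $d$. In all cases $\Lambda_k>0$ follows from $\kappa>0$ and \eqref{e:cheeger}.

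\subsection{The term $1/\eps$}
Take $\lfloor k/(1+2\eps)\rfloor$ disjoint cycles of length $\ell\ge3$, each with total weight $(1+2\eps)/k$ spread evenly over its edges. Together they carry weight at least $1/2$. The remaining weight is less than $3/k$; if it is positive, spread it evenly over three isolated edges.

A partition into blocks of mass at most $(1+\eps)/k$ cuts at least two edges of every cycle. So $\kappa((1+\eps)/k)\ge1/\ell$.

Map distinct components to mutually orthogonal subspaces. Let $F$ be a constant unit vector on each isolated edge, and on each cycle $\mathbb Z/\ell\mathbb Z$ let
\[
F(x)=\frac1{\sqrt{1+2\eps}}\Big(1,\ \sqrt{2\eps}\cos\frac{2\pi x}\ell,\ \sqrt{2\eps}\sin\frac{2\pi x}\ell\Big).
\]
On a cycle, $\sum_x\nu(x)F(x)F(x)^T=\frac1k\operatorname{diag}(1,\eps,\eps)$, so $F$ is $k$-admissible. Hence
\[
\Lambda_k\le2\eps\big(1-\cos(2\pi/\ell)\big)\le40\,\eps/\ell^2,
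\]
as required.

\subsection{The term $\log k$}
We discretize Gaussian noise, and use the rotation argument of Kindler and O'Donnell \cite{KO12}. Let $m=2k$, let $X,X'$ be independent with the standard Gaussian law $\gamma$ on $\R^m$, and put $X_\theta=X\cos\theta+X'\sin\theta$. For an odd integer $\ell$, set $\psi=(\log k)^{-1/2}<1$ and $\varphi=\psi/\ell$.

Partition $\R^m\setminus\{0\}$ into finitely many measurable cones $C_i$ of positive measure, whose traces on the unit sphere have diameter at most $\tau$. Form the bipartite graph with vertices $(0,i)$ and $(1,i)$, in which the edge $\{(0,i),(1,j)\}$ has weight $\P(X\in C_i,\,X_\varphi\in C_j)$. Let $F(0,i)=F(1,i)$ be a unit vector in $C_i$.

As $\tau\to0$, the matrix $\sum\nu FF^T$ tends to $I/(2k)$, and $\cD(F)$ tends to
\[
\frac12\,\E\Big|\frac X{|X|}-\frac{X_\varphi}{|X_\varphi|}\Big|^2\le2\,\E\frac{|X-X_\varphi|^2}{|X|^2}=2\Big((1-\cos\varphi)^2+\frac m{m-2}\sin^2\varphi\Big)<4\varphi^2.
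\]
So for small $\tau$ the map $F$ is $k$-admissible, and $\Lambda_k\le4\varphi^2=4/(\ell^2\log k)$.

Now let $\Pi$ have blocks of mass at most $2/k$. For $a\in\{0,1\}$ and $z\in C_i$, let $b_a(z)$ be the block containing $(a,i)$. Then $\cut(\Pi)=\P(b_0(X)\ne b_1(X_\varphi))$. Consecutive terms of $X_0,X_\varphi,\dots,X_{\ell\varphi}$ have the same law as $(X,X_\varphi)$, and this law is exchangeable. Applying $b_0$ and $b_1$ alternately along the chain gives
\[
\P\big(b_0(X)\ne b_1(X_\psi)\big)\le\ell\cut(\Pi).
\]
Nelson's hypercontractive inequality \cite{Nel73} implies, for Borel sets $H,H'$, that
\[
\P(X\in H,\,X_\psi\in H')\le\big(\gamma(H)\gamma(H')\big)^{1/(1+\cos\psi)}.
\]
Since $\nu(B)$ is the average of $\gamma(b_0=B)$ and $\gamma(b_1=B)$, we obtain
\[
\P\big(b_0(X)=b_1(X_\psi)\big)\le\sum_B\nu(B)^{2/(1+\cos\psi)}\le(2/k)^{\tan^2(\psi/2)}\le k^{-\psi^2/8}=e^{-1/8}.
\]
Therefore $\kappa((1+\eps)/k)\ge\kappa(2/k)\ge(1-e^{-1/8})/\ell$, as required.

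\subsection{The factor $d-1$}
Let $d\ge3$, and let $G$ be one of the graphs above. Replace each vertex $u$ by a cluster $C_u$ of $d-1$ vertices. Replace each edge $\{u,v\}$ by the $2(d-1)$ hyperedges $C_u\cup\{y\}$, $y\in C_v$, and $C_v\cup\{y\}$, $y\in C_u$, which share its weight equally. In the resulting hypergraph $G'$, the cluster $C_u$ has mass $\nu(u)$.

A $k$-admissible map for $G$, made constant on clusters, is $k$-admissible for $G'$. Only a fraction $2/d$ of the pairs in a hyperedge join different clusters, so $\Lambda_k(G')\le\frac2d\Lambda_k(G)$.

Given a partition of $G'$ with blocks of mass at most $\delta=(1+\eps)/k$, partition $G$ as follows. Group together the vertices whose clusters lie entirely in the same block, and make all other vertices singletons. The new blocks have mass at most $\delta$, since $\nu(u)\le1/k$. If an edge $\{u,v\}$ is cut, then either one of $C_u,C_v$ is split, or they lie in different blocks. In both cases at least half of the corresponding hyperedges are cut. Hence $\kappa_{G'}(\delta)\ge\frac12\kappa_G(\delta)$, while $(d-1)\Lambda_k(G')\le2\Lambda_k(G)$. This completes the proof of Theorem~\ref{t:cheeger}.\qed

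\end{document}
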